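\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Hk}{\mathcal H^k}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\id}{\mathrm{id}}

\title{Topological types of definable sets with continuous tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact definable set of pure dimension $k$ in a compact Nash manifold of dimension at least $k+2$. We show that three conditions on $X$ are equivalent: (i) the $k$-simplices of a triangulation can be oriented, up to a double cover, so that every $(k-1)$-simplex receives both orientations; (ii) $X$ is homeomorphic to a definable set whose tangent cones are continuously varying planes; (iii) for every $p$, an arbitrarily small ambient homeomorphism takes $X$ to a semialgebraic set with continuous tangent planes and continuous $p$-jets. This applies to all complex analytic singularities and to all closed piecewise linear submanifolds of codimension at least two. We deduce that every integral homology class of codimension at least two, even one that no manifold realizes, is carried by an embedded pseudomanifold with continuous tangent planes and continuous curvature. In an oriented manifold its area can be arbitrarily close to the minimum.
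\end{abstract}

\maketitle

\section{Introduction}

For $X\subset\R^N$ and $x\in X$, the \emph{tangent cone} $\tg_xX$ consists of the limits of sequences $a_i(x_i-x)$ with $a_i\ge0$, $x_i\in X$ and $x_i\to x$. As in \cite{KLN}, $\tg X$ is called a \emph{continuous trivial bundle} when these cones are linear subspaces of one dimension and depend continuously on $x$. We call a locally closed definable set with this property \emph{tangentially $C^1$}. We call it \emph{tangentially $C^p$} if, moreover, its $p$-jet, defined at the points where it is a $C^p$ submanifold, extends continuously to the whole set. For $p=2$ this means that the second fundamental form extends continuously.

How close such a set is to a manifold is a question going back to Gluck \cite{Gl}. In codimension one, Ghomi and Howard \cite{GH} showed that it is a union of $C^1$ hypersurfaces. In any codimension, Kurdyka, Le Gal and Nguyen \cite{KLN} showed that it is a $C^1$ manifold when its density is everywhere less than $3/2$. Rocha and Sampaio \cite{RS} gave further metric criteria. Without an extra hypothesis, branch points occur: \cite[Example 4.3]{KLN} is a tangentially $C^1$ surface in $\R^4$ which is not a union of $C^1$ surfaces. These results leave open which singularities are compatible with continuous tangent planes.

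We answer this question for compact definable sets and for germs, in every codimension at least two. The only obstruction is an orientability condition, which can be read from any triangulation. We call the sets satisfying it \emph{balanced} (Definition \ref{balanced}). Every tangentially $C^1$ set is balanced. Conversely, every compact balanced set of codimension at least two becomes semialgebraic and tangentially $C^p$, for any given $p$, after an arbitrarily small homeomorphism of the ambient manifold (Theorem \ref{main}). In particular there is no restriction on knotting. All complex analytic singularities and all cones over knots occur, and so do manifolds with no smooth structure (Corollaries \ref{germs} and \ref{examples}).

We then apply this to the realization of homology classes. Thom \cite{Th} found integral classes which are not the image of the fundamental class of any manifold. Almgren, Browder, Caldini and De Lellis \cite{ABCD} approximate integral cycles by cycles which are smooth outside a set of codimension five; their theorem says nothing about tangent planes on that set. We prove that every integral class of codimension at least two is carried by an embedded pseudomanifold which is tangentially $C^p$ at \emph{every} point. In an oriented manifold these pseudomanifolds approximate any integral cycle in the class, in flat norm and in area (Theorem \ref{cycles}). They are $C^1$ manifolds outside a set of codimension two, and this is optimal (Proposition \ref{optimal}).

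The proof has three steps. In Section 3 we put a transverse foliation near the set, by semialgebraic versions of Thurston's jiggling and civilization \cite{Thu}. Each sheet of the set then has a sign. In Section 4 we turn the negative sheets over. The move is a local form of the one used by Alexander \cite{Al} to braid a link, and in higher dimensions by Kamada \cite{Ka} and Kolay \cite{Ko}. The difficulty is that other sheets may wind around the sheet to be moved, and we overcome it by counting blocked directions. In Section 5 we make the sheets tangent to each other using the \L ojasiewicz inequality, in the spirit of the flattening of Ohmoto and Shiota \cite{OS}. The resulting sets resemble the branched manifolds of Williams \cite{Wi}, but they may also ramify in codimension two.

Throughout, \emph{definable} refers to a fixed o-minimal expansion of the real field. We use the standard results of \cite{vdD,DM,BCR} freely: cell decomposition, curve selection, $C^p$ cutoff functions, and the fact that a closed definable set is the zero set of a definable $C^p$ function. We also use the following theorem \cite{Ba}.

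\smallskip
\noindent (T) \emph{Given a finite simplicial complex $K$ and finitely many definable subsets of $|K|$, there are a subdivision $K'$ and a definable homeomorphism $\varphi$ of $|K|$, mapping each simplex of $K$ onto itself, such that each of the subsets is a union of images of open simplices of $K'$.}
\smallskip

The letter $M$ denotes a compact Nash submanifold of $\R^N$ without boundary, of dimension $n$. By Nash's theorem every closed smooth manifold is diffeomorphic to such an $M$. Subsets of $\R^n$ are treated inside the sphere $S^n$. We fix integers $p\ge1$ and $k\ge1$, and write $\pi:\R^k\times\R^c\to\R^k$ for the projection. From Section 3 on, $c=n-k\ge2$.

\section{Balanced orientations}

In this section $X$ is a locally closed definable set of pure dimension $k$. Let $X_{\rm top}$ be the set of points having a neighborhood in $X$ homeomorphic to $\R^k$. By an \emph{orientation} of $X$ we mean an orientation of $X_{\rm top}$. A \emph{book} in $X$ is an open subset identified by a homeomorphism with $m\ge1$ closed $k$-dimensional half-spaces glued along their boundary. The common boundary is the \emph{binding} and the open half-spaces are the \emph{pages}. The same terms apply to covering spaces of $X$.

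\begin{dfn}\label{balanced}
An orientation is \emph{balanced} if every book has two pages inducing opposite orientations on the binding. A \emph{twisted orientation} of $X$ is a double cover of $X$, possibly trivial, with an orientation which is reversed by the deck transformation. The set $X$ is \emph{balanced} if it has a balanced twisted orientation.
\end{dfn}

This is a topological property of $X$. It can be checked on a triangulation.

\begin{lem}\label{comb}
Let $X$ be open in a finite simplicial complex of pure dimension $k$. A choice of orientations of the $k$-simplices extends to a balanced orientation of $X$ if and only if every open $(k-1)$-simplex meeting $X$ receives both orientations from the adjacent $k$-simplices.
\end{lem}

\begin{proof}
The condition is necessary because $X$ is a book near a point of an open $(k-1)$-simplex. Suppose it holds. Then the orientations agree across each $(k-1)$-simplex with exactly two pages. They extend to $X_{\rm top}$, because the $(k-2)$-skeleton does not locally separate this manifold. A book with two pages is therefore balanced. The binding of any other book lies outside $X_{\rm top}$, hence in the $(k-1)$-skeleton. Having dimension $k-1$, it contains a point of an open $(k-1)$-simplex. Near that point the binding is the simplex and the pages are the adjacent $k$-simplices.
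\end{proof}

Suppose that $X\subset\R^k\times\R^c$ and that $\pi|_X$ has finite fibers. Then $\pi|_X$ is a local homeomorphism on a dense open set. We call the orientation pulled back from $\R^k$ to this set \emph{positive}.

\begin{lem}\label{open}
In this situation, $\pi|_X$ is an open map if and only if the positive orientation extends to a balanced orientation of $X$.
\end{lem}

\begin{proof}
Both properties are local. We may thus assume that $X$ is open in a compact definable set $X_0$ of pure dimension $k$ with finite fibers. Triangulate a large cube in $\R^k$ so that, over each open simplex, $X_0$ is a disjoint union of graphs of continuous maps. Each of these maps extends continuously to the closed simplex, since its cluster set at a boundary point is connected and finite. After a barycentric subdivision, $\pi|_{X_0}$ is therefore a simplicial map which is injective on every simplex.

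Two positively oriented $k$-simplices induce opposite orientations on a common $(k-1)$-face $\rho$ exactly when they project to different sides of $\pi(\rho)$. By Lemma \ref{comb}, we must show that $\pi|_X$ is open if and only if both sides occur for every $\rho$ meeting $X$. Openness clearly implies this. Conversely, let $x\in X$. The images of the $k$-simplices containing $x$ form a nonempty family which is stable under crossing a $(k-1)$-face containing $\pi(x)$. The $(k-2)$-skeleton does not locally separate $\R^k$, so this family contains all $k$-simplices through $\pi(x)$. Since $\pi$ is simplicial, it maps neighborhoods of $x$ onto neighborhoods of $\pi(x)$.
\end{proof}

\begin{prop}\label{necessary}
A tangentially $C^1$ set is balanced.
\end{prop}

\begin{proof}
Let $\pi_x$ be the orthogonal projection onto $\tg_xX$. It is open on a neighborhood of $x$ in $X$ by \cite[Lemma 3.1]{KLN}. For $y$ near $x$ we have $\tg_yX\cap\ker\pi_x=\{0\}$, so the fibers are discrete there, and hence finite. By Lemma \ref{open}, each orientation of $\tg_xX$ gives a balanced orientation of $X$ near $x$. At a point $y$ where $X$ is $C^1$, it is the orientation of $\tg_yX$ obtained by continuity. These local orientations thus glue on the orientation cover of the bundle $\tg X$.
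\end{proof}

We say that $X\subset\R^k\times\R^c$ is \emph{$p$-regular} if the following two conditions hold.
\begin{itemize}
\item The map $\pi|_X$ is open and has finite fibers.
\item On a dense open definable subset $G$, the set $X$ is locally the graph of a $C^p$ map, and the derivatives of order at most $p$ of these maps extend continuously from $G$ to $X$.
\end{itemize}
This property is preserved by definable $C^p$ diffeomorphisms of the form $(z,u)\mapsto(a(z),b(z,u))$.

\begin{lem}\label{regular}
A $p$-regular set is tangentially $C^p$.
\end{lem}

\begin{proof}
Let $A$ be the value at $x$ of the extended first derivative. It suffices to show that $\tg_xX$ is the graph of $A$. Let $v\in\tg_xX$ be a unit vector. Since $G$ is dense, curve selection gives a definable arc $\gamma(t)=x+tv+o(t)$, $t>0$, in $G$. Then $\gamma'(t)\to v$, and $\gamma'(t)$ lies in the graph of a linear map tending to $A$. So $v$ lies in the graph of $A$.

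Now let $e\in\R^k\setminus\{0\}$. By openness there are $x_i\to x$ in $X$ with $\pi(x_i)=\pi(x)+e/i$. A limit of the vectors $(x_i-x)/\|x_i-x\|$ lies in the graph of $A$, so it is a positive multiple of $(e,Ae)$.
\end{proof}

\section{Foliations transverse to a polyhedron}

A \emph{Nash triangulation} of $M$ is a smooth triangulation $f:|K|\to M$ whose restriction to each closed simplex extends to a Nash embedding of a neighborhood in its affine span. A \emph{foliation} of an open set $U\subset M$ will mean a foliation of codimension $k$ given by finitely many semialgebraic $C^p$ charts into $\R^k\times\R^c$, the leaves being locally the fibers of $\pi$. A \emph{chart} is any semialgebraic $C^p$ chart with this property. Both lemmas of this section adapt arguments of Thurston \cite{Thu}.

\begin{lem}\label{jiggle}
Let $f:|K|\to M$ be a smooth triangulation, $L$ a subcomplex of dimension at most $k$, and $\xi\subset TM$ a continuous field of $k$-planes near $f(|L|)$. There are a subdivision $K'$ and a Nash triangulation $f':|K'|\to M$, arbitrarily $C^1$-close to $f$, such that the tangent spaces of the closed simplices of $f'(|L|)$ meet $\xi^\perp$ only in $0$.
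\end{lem}

\begin{proof}
Let $K_m$ be the edgewise subdivision of order $m$ \cite{EG}. Its simplices, dilated by $m$, have finitely many shapes, and each vertex lies in a bounded number of simplices. Fix a small $\delta>0$. Let $P_v$ denote the orthogonal projection of $\R^N$ onto $\xi_{f(v)}$.

Order the vertices $v$ of $L_m$ and choose successively $g(v)\in f(v)+\xi_{f(v)}$ with $\|g(v)-f(v)\|\le\delta/m$. We require that, for each simplex $[v_0,\dots,v_{j-1},v]$ of $L_m$ with last vertex $v$, the point $P_vg(v)$ be at distance at least $\eta/m$ from the affine span of the $P_vg(v_i)$. These spans have dimension less than $k$ and their number is bounded. So the choice is possible for some $\eta>0$ independent of $m$. Put $g(v)=f(v)$ at the other vertices and extend $g$ affinely on simplices.

Let $r$ be the nearest point retraction onto $M$ and put $f'=r\circ g$. The $C^1$ distance from $f'$ to $f$ is $O(\delta)+o(1)$ as $m\to\infty$. Hence $f'$ is an embedding \cite[Theorem 8.8]{Mu}, and it is onto by invariance of domain.

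On a simplex $[v_0,\dots,v_j]$ of $L_m$ the vectors $m(g(v_i)-g(v_0))$ are bounded and the $P_{v_i}$ differ by $o(1)$. By our choice, the images of these vectors under $P_{v_0}$ are linearly independent, uniformly in large $m$. Since $\xi\subset TM$, we have $P_{v_0}\circ dr=P_{v_0}+o(1)$ on the image of the simplex under $g$. The assertion follows for $m$ large.
\end{proof}

\begin{lem}\label{foliation}
Let $X=f'(|L|)$ be as in Lemma \ref{jiggle}. Some neighborhood $U$ of $X$ in $M$ has a foliation which is transverse to the closed $k$-simplices of $X$ and whose normal bundle is isomorphic to $\xi$.
\end{lem}

\begin{proof}
Approximate $\xi^\perp$ by a semialgebraic $C^p$ field $\nu$ of $(N-k)$-planes on a neighborhood of $X$ in $\R^N$. Call $\nu$ \emph{straight} near a point if, in some neighborhood of that point, $x'-x\in\nu_x$ implies $\nu_{x'}=\nu_x$. We make $\nu$ straight near $X$ by arbitrarily $C^0$-small changes, treating one simplex at a time in order of increasing dimension.

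Suppose that $\nu$ is straight near the union $E$ of the previous simplices. Let $\rho$ be the next one, so that $\rho\cap E=\partial\rho$. Enlarge $\rho$ slightly to a Nash manifold $\rho^+$. The points $x+w$, with $x\in\rho^+$ near $\rho$ and $w$ small and orthogonal to $T_x\rho^++\nu_x$, form a $k$-dimensional $C^p$ manifold $Q$ transverse to $\nu$. The map $(y,v)\mapsto y+v$, for $y\in Q$ and $v\in\nu_y$, is a diffeomorphism near $\rho$. The field $\nu'_{y+v}:=\nu_y$ is straight. It equals $\nu$ on $\rho$, and also near $\partial\rho$, where $\nu$ was already straight.

Interpolate between $\nu'$ and $\nu$ with a cutoff function equal to $1$ near $\rho$, using a Nash retraction onto the Grassmannian. If the support of the cutoff is close enough to $\rho$, the change is small and nothing changes near $E$. This completes the induction.

A straight field is tangent to the fibers of the local submersions $y+v\mapsto y$ onto its transversals. These submersions are semialgebraic and $C^p$. Since $\nu$ is close to $\xi^\perp$ and $\xi\subset TM$, their restrictions to $M$ define the required foliation.
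\end{proof}

\section{Removing the negative sheets}

All sets and maps in this section and the next are semialgebraic. We write points of $\R^n$ as $(z,u,t)\in\R^k\times\R^{c-1}\times\R$, and identify $\R^k$ with $\R^k\times\{0\}$. We begin with a standard cellular move.

\begin{lem}\label{move}
Let $H=\{\|z\|^2+t^2\le1,\ u=0,\ t\ge0\}$, with flat face $D$ and curved face $D^+$. Let $Y$ be a closed set with $Y\cap H\subset\partial D$. There is a homeomorphism of $\R^n$ which maps $D$ onto $D^+$, fixes $\partial D$ pointwise, and is the identity outside a compact set $S$ with $S\cap Y\subset\partial D$.
\end{lem}

\begin{proof}
For $z\in D$ let $I_z=H\cap\pi^{-1}(z)$ and $w(z)=\min\{1-\|z\|,\frac12\dist(I_z,Y)\}$. Let $S_z$ be the closed $w(z)$-neighborhood of the segment $I_z$ in $\pi^{-1}(z)$. For $\|z\|<1$ it is a convex body which misses $Y$ and contains both ends of $I_z$ in its interior. Fix its boundary, send the lower end to the upper end, and extend conically. This depends continuously on $z$, and $S_z$ shrinks to a point as $\|z\|\to1$. Take $S=\bigcup_zS_z$.
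\end{proof}

A pair $(O,\tau)$ of subsets of $\R^k$ is \emph{standard} if $O$ is a closed round ball and the pair is semialgebraically homeomorphic to $(\{\|y\|\le2\},\{\|y\|\le1\})$.

\begin{lem}\label{cells}
Let $F\subset\R^k$ be compact and equal to the closure of its interior. Given $\delta>0$ and finitely many subsets of $F$, there is a triangulation of $F$ compatible with them in which every closed $k$-simplex $\tau$ belongs to a standard pair $(O,\tau)$ with $\operatorname{diam}O<\delta$.
\end{lem}

\begin{proof}
Apply (T) to a fine linear triangulation $K$ of a cube containing $F$. Then $\tau=\varphi(\tau')$, where $\tau'$ is a linear simplex in some $\Delta\in K$ and $\varphi(\Delta)=\Delta$. Take a small ball $O$ containing $\Delta$ in its interior. The map $\varphi|_\Delta$ extends radially to a homeomorphism of $O$. So $(O,\tau)$ is homeomorphic to $(O,\tau')$, which is standard because $\tau'$ is convex.
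\end{proof}

The next lemma replaces a cell by a disc which leaves the boundary of the cell on the opposite side, and then closes up smoothly.

\begin{lem}\label{finger}
Let $(O,\tau)$ be a standard pair, $T>0$, and $\gamma(t)=(g(t),t)\in\R^c$ with $g$ polynomial and $g(0)=0$. Put
\[
P=\bigl(\tau\times\gamma([0,T])\bigr)\cup\bigl(O\times\{\gamma(T)\}\bigr).
\]
Let $Y$ be a closed set with $Y\cap P\subset\partial\tau$. There is a homeomorphism $h$ of $\R^n$, fixing $\partial\tau$ pointwise and equal to the identity outside a compact set $S$ with $S\cap Y\subset\partial\tau$, such that $h(\tau)=A\cup C$ with $A$ and $C$ compact and:
\begin{enumerate}
\item $\pi$ has finite fibers on $h(\tau)$;
\item $A$ is a graph over $O'\setminus\inte\tau$ for a ball $O'$ slightly larger than $O$, and $h$ carries the negative orientation of $\tau$ to the positive orientation of $A$;
\item $C$ is disjoint from $\R^k$, and $h(\tau)$ is a $C^p$ manifold near $C$ and a $C^p$ graph near $A\cap C$.
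\end{enumerate}
Moreover $C$ contains $O\times\{\gamma(T')\}$ for some $T'>T$ as close to $T$ as we wish, and $h$ carries the negative orientation of $\tau$ to the negative orientation of this disc.
\end{lem}

\begin{proof}
Replacing $u$ by $u-g(t)$, we may assume $g=0$. Take a homeomorphism $z=\theta(y)$ of $\R^k$ under which $\tau=\{\|y\|\le1\}$ and $O=\{\|y\|\le2\}$. We choose it radial outside $O$, so that there $\|y\|$ is proportional to the distance from $z$ to the center of $O$.

Put $a(t)=1+(t/T)^q$ for $0\le t\le T$. For $q$ large the set $\{\|y\|\le a(t),\ u=0,\ 0<t\le T\}$ misses $Y$. Indeed, for $t$ near $T$ this holds because $Y$ misses $O\times\{\gamma(T)\}$. For the remaining $t$ it follows from the \L ojasiewicz inequality, since $Y$ misses $\tau\times\gamma((0,T])$.

Extend $a$ continuously to a slightly larger interval $[0,T']$, with new values at least $2$ and close to $2$. Put
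\[
\beta=\{\|y\|\le a(t),\ u=0,\ 0\le t\le T'\},
\]
so that $\beta\cap Y\subset\partial\tau$. In the coordinates $(z,t)$, the part of $\beta$ above $t=T$ is a solid of revolution with a flat top. We choose the extension so as to round its edge: $\partial\beta$ is $C^p$ for $t>T$, we have $a'>0$ on some interval $(T,T'']$ with $T''<T'$, and $a$ is constant on no interval. Let
\[
A=\{\|y\|=a(t),\ u=0,\ 0\le t\le T''\},\qquad C=\partial\beta\cap\{t\ge T''\}.
\]

Extend $a$ by constants to $\R$. Dividing $y$ by $a(t)$ turns $\beta$ into a cylinder, and a radial homeomorphism then turns it into $H$, with $\tau$ going to $D$. Lemma \ref{move} gives $h$ and $S$.

Only the orientations remain to be checked. The discs $\tau$ and $h(\tau)$ induce the same orientation on $\partial\tau$, while $\tau$ and $A$ project to opposite sides of $\partial\tau$. So their signs are opposite. Finally, $h(\tau)-\tau$ is the boundary of $\beta$ for one of its orientations, and the top and the bottom of this boundary have opposite signs. So the top has the sign of $\tau$.
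\end{proof}

Now let $X$ be a subcomplex of pure dimension $k$ of a Nash triangulation, and let $\F$ be a foliation of $U\supset X$. Assume that each $k$-simplex of $X$ lies in a chart in which it is contained in $\R^k$. If $\F$ is transverse to the closed $k$-simplices, this holds after a subdivision. Assume also that $X$ has a twisted orientation whose double cover is the cover of transverse orientations of $\F$. Every $k$-simplex is then positive or negative, independently of the chart. A homeomorphism with compact support in a chart lifts to this cover, and so it transports the twisted orientation.

\begin{prop}\label{flip}
Suppose that the simplices of $X$ have diameter less than $\varepsilon$. Let $W$ be an open neighborhood of the $(k-1)$-skeleton of $X$. There are a homeomorphism $h$ of $M$ with $\|h-\id\|<2\varepsilon$, composed of homeomorphisms with compact support in charts, and a compact subset $C$ of $X'=h(X)$, such that:
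\begin{enumerate}
\item $X'$ has finite fibers in every chart, and the transported orientation is positive on $X'\setminus C$;
\item near $C$, the set $X'$ is a $C^p$ manifold and $X'\setminus C$ is transverse to $\F$.
\end{enumerate}
Moreover, each $k$-simplex $\sigma$ contains a compact disc $D_\sigma\subset\inte\sigma$, with $\sigma\setminus W\subset\inte D_\sigma$, for which we can arrange that
\begin{enumerate}
\item[(3)] $X'\setminus W\subset\bigcup_\sigma e_\sigma(\inte D_\sigma)$, where $e_\sigma:D_\sigma\to X'$ is an orientation preserving $C^p$ embedding, as $C^1$-close to the inclusion as we wish, and $e_\sigma(\inte D_\sigma)$ is open in $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the interior of each $\sigma$ with $\R^k$ by a Nash diffeomorphism, and let $D_\sigma$ be a large round ball. The positive simplices will not be moved, and for them $e_\sigma$ is the inclusion.

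For negative $\sigma$, use this identification as base coordinates in a chart. Apply Lemma \ref{finger} with $\tau=D_\sigma$, a larger concentric ball $O$, $g=0$ and $T$ small. For $Y$ take the closure of $X\setminus D_\sigma$ together with the complement of a small neighborhood of $P$. These moves have disjoint supports of diameter less than $\varepsilon$. Let $e_\sigma$ be the translation by $\gamma(T')$. The part of the new disc outside $e_\sigma(\inte D_\sigma)$ lies in $W$.

It remains to treat the sets $F=\sigma\setminus\inte D_\sigma\subset W$ for $\sigma$ negative. We do this one $\sigma$ at a time. Each time we use an arbitrarily small homeomorphism which is supported near $F$ and fixes the rest of the current set $X_1$.

Work in a chart in which $F\subset\R^k$. Let $Y_0$ be the intersection of $\overline{X_1\setminus F}$ with a compact neighborhood of $F$. It misses $\inte F$, and its fibers have at most $b$ points, for some integer $b$. Put $m=2^{k+1}b+1$ and take $T>0$ with $mT$ small. Fix a unit vector $u_1\in\R^{c-1}$; this is where $c\ge2$ is used. For $1\le j\le m$ define
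\begin{align*}
Z_j&=\{z\in F:\ (z,jtu_1,t)\in Y_0\text{ for some }0<t\le T\},\\
Z_j'&=\{z\in\R^k:\ (z,jTu_1,T)\in Y_0\}.
\end{align*}
Rays of different slopes are disjoint. So a point lies in at most $b$ of the $Z_j$, and in at most $b$ of the $Z_j'$. The $Z'_j$ are compact, so there is a small $\delta>0$ such that any set of diameter less than $\delta$ meets at most $b$ of them.

The $Z_j$ need not be closed, and we deal with them by triangulating. Lemma \ref{cells} gives a triangulation of $F$ compatible with the $Z_j$, with standard pairs $(O_i,\tau_i)$, $i=1,\dots,l$. The closed simplex $\tau_i$ has $2^{k+1}-1$ open faces, and each face meets at most $b$ of the $Z_j$. Since $(2^{k+1}-1)b+b<m$, there is an index $j(i)$ with
\begin{equation}\label{free}
\tau_i\cap Z_{j(i)}=\emptyset,\qquad O_i\cap Z'_{j(i)}=\emptyset .
\end{equation}

Put $g_i(t)=(j(i)t+i\alpha t^q)u_1$, and let $P_i$ be the corresponding set of Lemma \ref{finger}. By \eqref{free} and the \L ojasiewicz inequality, the distance from $\tau_i\times\{(j(i)tu_1,t)\}$ to $Y_0$ is bounded below on $(0,T]$ by a positive multiple of a power of $t$. So for $q$ large and $\alpha>0$ small we have $P_i\cap Y_0\subset\partial\tau_i$. For small $\alpha$ the values $g_i(t)$ are also pairwise distinct when $0<t\le T$. Therefore
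\[
P_i\cap P_{i'}=\tau_i\cap\tau_{i'}\subset\partial\tau_i\qquad(i\ne i').
\]

Apply Lemma \ref{finger} for $i=1,\dots,l$ in turn, obtaining supports $S_i$. At step $i$ take for $Y$ the union of $Y_0$, the later sets $P_{i'}$, the earlier supports $S_{i'}$, and the complement of a small neighborhood of $P_i$. The hypothesis $Y\cap P_i\subset\partial\tau_i$ holds, because an earlier support $S_{i'}$ meets $P_i$ only in $\partial\tau_{i'}\cap\tau_i$. Each move fixes the earlier supports pointwise. So the composite moves every point at most once, inside a set of small diameter.

The set $F$ has now been replaced by positive graphs and by sets $C$ as in Lemma \ref{finger}. All of them have finite fibers, so we can pass to the next $\sigma$. At the end let $C$ be the union of all the sets $C$ produced. Each of them is disjoint from the rest of the set when it is created, apart from its own graph $A$, and from all later supports. Properties (1)--(3) follow.
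\end{proof}

\section{Making the sheets tangent}

A subset of a foliated open set is called $p$-regular if it is so in every chart.

\begin{prop}\label{flatten}
Let $X$ be a closed subset of a foliated open set $U\subset M$, such that in every chart $\pi|_X$ is open with finite fibers. Let $Z\subset X$ be closed, of dimension less than $k$, with $X\setminus Z$ $p$-regular. Given $\varepsilon>0$ and an open neighborhood $W\subset U$ of $Z$, there is a homeomorphism $h$ of $M$, equal to the identity outside $W$, such that $\|h-\id\|<\varepsilon$ and $h(X)$ is $p$-regular.
\end{prop}

\begin{proof}
Let $d=\dim Z$. By induction it is enough to find a small $h$, equal to the identity outside $W$, such that $h(X)$ satisfies the hypotheses with a set $Z'\subset Z$ of dimension less than $d$.

By cell decomposition there is such a closed set $Z'$ for which $Z\setminus Z'$ is a finite disjoint union of sets $\Gamma$ of the following kind. Each $\Gamma$ is open in $Z$ and lies in a chart. There it is the graph of a $C^p$ map over a $d$-dimensional $C^p$ manifold $\Sigma\subset\R^k$, and it is open in $X\cap\pi^{-1}(\Sigma)$. The last condition can be achieved because $X\cap\pi^{-1}(\Sigma)$ has dimension $d$. We treat the sets $\Gamma$ separately, in disjoint neighborhoods.

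The manifold $\Sigma$ is closed in an open set $\Omega_0$ to which the map extends. Subtracting the extension, we may assume $\Gamma=\Sigma\times\{0\}$ in coordinates $(z,u)\in\Omega_0\times\R^c$. Let $\fr\Gamma=\overline\Gamma\setminus\Gamma$, the closure being taken in $M$. Choose a positive $C^p$ function $e$ on $\Omega_0$ and an open set $\Omega$ with $\Sigma\subset\Omega\subset\Omega_0$, so that the tube $\T=\{z\in\Omega,\ \|u\|\le e(z)\}$ satisfies:
\begin{enumerate}
\item[(a)] $\T\subset W$ and $\T\cap Z=\T\cap X\cap\pi^{-1}(\Sigma)=\Gamma$;
\item[(b)] $\overline\T\setminus\fr\Gamma$ lies in the domain of the coordinates, and each fiber of $\T$ has diameter in $M$ less than $\varepsilon$ and less than its distance to $\fr\Gamma$;
\item[(c)] $\|u\|<e(z)/2$ on $X\cap\T$.
\end{enumerate}
Conditions (a) and (b) hold for all thin enough tubes. We then obtain (c) by shrinking $\Omega$, since the projection of $X\cap\T\cap\{\|u\|\ge e/2\}$ is closed in $\Omega$ and misses $\Sigma$. Dividing $u$ by $e$, we assume $e=1$.

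The largest value of $\|u\|^2$ on the fiber of $X\cap\T$ over $z$, taken to be $0$ for an empty fiber, is a continuous function of $z$. Indeed $\pi$ is proper and open on $X\cap\T$. This function vanishes on $\Sigma$ and is less than $1/4$. Approximating it from above on $\Omega\setminus\Sigma$, we obtain a continuous $R:\Omega\to[0,1/2]$ which vanishes on $\Sigma$, is $C^p$ off $\Sigma$, and satisfies $\|u\|^2\le R(z)$ on $X\cap\T$.

Let $\Omega'\subset\Omega$ be a neighborhood of $\Sigma$ which is closed in $\Omega_0$. Let $\psi\ge0$ be a $C^p$ function on $\Omega$ with zero set $\Sigma$ and with $\psi\ge1$ outside $\Omega'$. Let $\chi:[0,\infty)\to[0,1]$ be nondecreasing and $C^p$, with $\chi(s)=s$ near $0$ and $\chi(s)=1$ for $s\ge4^{-p-1}$. For an integer $q>p$ define on $\T$
\[
h(z,u)=(z,\lambda u),\qquad \lambda=\chi\Bigl(\psi(z)^q+\max\{\|u\|^2-R(z),0\}^{p+1}\Bigr).
\]
The factor $\lambda$ is nondecreasing in $\|u\|$ and positive off $\Gamma$. It equals $1$ when $\|u\|^2\ge3/4$ or $z\notin\Omega'$. So $h$ is a homeomorphism of every fiber, and a $C^p$ diffeomorphism over $\Omega\setminus\Sigma$.

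By (b), $h$ extends by the identity to a homeomorphism of $M$, supported in the closed set $(\T\cap\pi^{-1}(\Omega'))\cup\fr\Gamma$. It fixes $Z$ pointwise. It commutes with the local projections, also near $\fr\Gamma\cap U$, where the fibers of $\T$ are small connected pieces of leaves. So these projections are still open with finite fibers on $h(X)$. By (a), $h$ is a $C^p$ diffeomorphism near each point of $X\setminus Z$. Hence $h(X)\setminus Z$ is $p$-regular.

It remains to choose $q$. Let $J$ be the norm of the $p$-jet of the sheets of $X$ in our coordinates. It is a continuous semialgebraic function on $(X\cap\T)\setminus\Gamma$, and $\Gamma$ is the zero set of $\psi$ on the locally closed set $X\cap\T$. By the \L ojasiewicz inequality \cite[Proposition 2.6.4]{BCR}, for $q$ large $\psi^{q-p}J$ tends to $0$ at every point of $\Gamma$. On $X$ near $\Gamma$ we have $\lambda=\psi^q$, so a sheet $u=f(z)$ becomes $u=\psi^qf$. By the Leibniz rule, the $p$-jet of the new sheet is $O(\psi^{q-p}J)$ near each point of $\Gamma$. Thus the jets of $h(X)$ extend continuously by $0$ to $\Gamma$, and $h(X)\setminus Z'$ is $p$-regular.
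\end{proof}

\section{The classification theorem}

\begin{thm}\label{main}
Let $X\subset M$ be a compact definable set of pure dimension $k$, where $1\le k\le n-2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is balanced.
\item[(ii)] $X$ is homeomorphic to a tangentially $C^1$ subset of some Euclidean space.
\item[(iii)] For every $p\ge1$ and $\varepsilon>0$ there is a definable homeomorphism $h$ of $M$ with $\|h-\id\|<\varepsilon$ such that $h(X)$ is semialgebraic and tangentially $C^p$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{necessary}. Assume (i). We move $X$ by four arbitrarily small homeomorphisms.

First, $M$ has a Nash triangulation, by Lemma \ref{jiggle} with $L$ empty. Applying (T) to a fine subdivision, we make $X$ a subcomplex of a Nash triangulation $f$.

Second, let $\Lambda$ be the line bundle on $X$ associated with the double cover of the twisted orientation. A vector bundle of rank greater than $k$ over a $k$-dimensional complex contains a copy of any given line bundle, because the bundle of homomorphisms has a nowhere vanishing section. So $TM|_X$ contains the sum of $c-1$ trivial line bundles and of $\Lambda\otimes\det TM$. The orthogonal complement $\xi$ of this sum in $TM$ has rank $k$, and $\det\xi\cong\Lambda$. Extend $\xi$ to a neighborhood of $X$ and apply Lemmas \ref{jiggle} and \ref{foliation}. Moving $X$ by $f'\circ f^{-1}$ does not change the isomorphism class of $\det\xi$ on it. So the double cover is now that of the transverse orientations of a foliation of some $U\supset X$, transverse to the $k$-simplices.

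Third, subdivide finely and apply Proposition \ref{flip}. We obtain $X'$ and $C$. The orientation of $X'\setminus C$ is positive, and it is balanced because this property is topological. By Lemma \ref{open}, the local projections are open on $X'\setminus C$.

Fourth, let $Z$ be the set of points of $X'\setminus C$ near which $X'$ is not a $C^p$ manifold transverse to the leaves. It has dimension less than $k$. By Proposition \ref{flip}(2), its closure misses $C$. Apply Proposition \ref{flatten} in $U\setminus C$, with a neighborhood of $Z$ whose closure misses $C$. The resulting set is a $C^p$ manifold near $C$ and is $p$-regular elsewhere. By Lemma \ref{regular} it is tangentially $C^p$.
\end{proof}

\begin{cor}\label{germs}
Let $(X,0)\subset(\R^n,0)$ be a closed definable germ of pure dimension $k$, $1\le k\le n-2$. Some definable homeomorphism germ of $(\R^n,0)$ takes it to a tangentially $C^p$ semialgebraic germ if and only if it has a balanced orientation.
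\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{necessary}, since double covers are locally trivial. For sufficiency, run the preceding proof on the intersection of $X$ with a small closed ball, inside $M=S^n$. Balance was used only to apply Lemma \ref{open}, and it holds away from the boundary sphere. So in the fourth step we also remove from $U$ the image of the link. The resulting set is tangentially $C^p$ near the image of $0$. Compose with a translation.
\end{proof}

\begin{cor}\label{examples}
Every complex analytic germ of pure positive dimension and positive codimension, and the cone over every tame knot in $S^3$, has the ambient topological type of a tangentially $C^p$ semialgebraic germ. Condition {\rm(iii)} of Theorem \ref{main} holds for every closed definable topological submanifold of $M$ of positive dimension and codimension at least two, locally flat or not. In particular, some compact tangentially $C^p$ semialgebraic set is a topological manifold which is not homeomorphic to any $C^1$ manifold.
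\end{cor}

\begin{proof}
Complex analytic germs are definable in $\R_{\rm an}$. They and the cones over knots are oriented manifolds outside a subset of codimension two, so Lemma \ref{comb} applies. A topological manifold is balanced by its orientation cover. For the last assertion, take a piecewise linear embedding of Kervaire's manifold \cite{Ke} in a Euclidean space of large dimension.
\end{proof}

\begin{rem}
The cone over $\R P^2$ is not balanced, so no tangentially $C^1$ set has a point of this type. The codimension hypothesis cannot be dropped. The cone in $\R^4$ over a torus in $S^3$ is balanced. If it were homeomorphic to a tangentially $C^1$ subset of $\R^4$, then by \cite{GH} it would contain an open $3$-disc through its vertex. The torus is connected, so by invariance of domain this disc would be a neighborhood of the vertex. But the vertex is not a manifold point.
\end{rem}

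\section{Integral cycles with continuous tangent planes}

An \emph{oriented pseudomanifold} will mean a compact triangulated set of pure dimension $k$, with oriented $k$-simplices, in which every $(k-1)$-simplex lies in exactly two $k$-simplices and receives opposite orientations from them. It is balanced by Lemma \ref{comb}. If it is a piecewise smooth or semialgebraic subset $X$ of $M$, it defines an integral cycle $[X]$ of multiplicity one.

\begin{thm}\label{cycles}
Let $1\le k\le n-2$ and $p\ge1$.
\begin{enumerate}
\item Every nonzero class in $H_k(M;\mathbb Z)$ is the fundamental class of a semialgebraic oriented pseudomanifold $X\subset M$ which is tangentially $C^p$.
\item Suppose that $M$ is connected and oriented, and give it any smooth Riemannian metric. Let $T$ be an integral cycle in such a class. Then the class contains pseudomanifolds $X_j$ as in {\rm(1)} such that $[X_j]\to T$ in flat norm and $\Hk(X_j)$ tends to the mass of $T$.
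\end{enumerate}
\end{thm}

We need two lemmas. The first is a standard construction.

\begin{lem}\label{pseudo}
Every nonzero integral simplicial $k$-cycle of a smooth triangulation of $M$ is a flat limit of homologous oriented pseudomanifolds which are subcomplexes of subdivisions, and whose areas tend to its mass.
\end{lem}

\begin{proof}
Orient the simplices so that their multiplicities are positive. For a simplex $\sigma$ of multiplicity $m$, choose a $(k+1)$-simplex $\Delta\supset\sigma$. On the segment joining the barycenters of $\sigma$ and $\Delta$, choose $m$ distinct points $b_i$ near the first. Replace $\sigma$ by the $m$ cones $b_i*\partial\sigma$. After a subdivision, all multiplicities are one.

Now let $\rho$ be a $(k-1)$-simplex with $2q$ adjacent $k$-simplices in the cycle. Its star is $\partial\rho*B$, where $B$ is the cone from its barycenter over its link. This $B$ is a piecewise linear ball of dimension $c+1\ge3$. The adjacent simplices correspond to $q$ incoming and $q$ outgoing radii of $B$. Inside a small homothetic copy $sB$, replace these radii by $q$ disjoint polygonal arcs of fixed shape, each joining an incoming to an outgoing radius. Take the join with $\partial\rho$. For small $s$, the sets $\partial\rho*sB$ belonging to different $\rho$ meet only in the $(k-2)$-skeleton. So we obtain an oriented pseudomanifold.

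Both operations preserve the homology class. They change the current and its mass as little as we wish.
\end{proof}

The second is a simple form of the squeezing used in \cite{ABCD}.

\begin{lem}\label{squeeze}
Let $E$ be a union of closed $(k-1)$-simplices of a Nash triangulation, and let $N_\eta$ be its open $\eta$-neighborhood in $M$. There is a constant $L$ with the following property. For each $\eta>0$ there is an open neighborhood $W\subset N_\eta$ of $E$ such that, for every $s\in(0,1)$, some semialgebraic $C^p$ diffeomorphism $\Phi$ of $M$ is the identity outside $N_\eta$ and multiplies $k$-dimensional area by at most $L$ everywhere, and by at most $Ls$ on $W$.
\end{lem}

\begin{proof}
Let $\rho_1,\dots,\rho_l$ be the simplices. Near $\rho_i$ take semialgebraic $C^p$ coordinates $(x,w)\in\R^{k-1}\times\R^{c+1}$ in which $\rho_i$ is a linear simplex in $\{w=0\}$. Let $\chi_i$ be a semialgebraic $C^p$ cutoff function, nonincreasing in $\|w\|$, equal to $1$ within $\eta_i$ of $\rho_i$, supported within $O(\eta_i)$ of $\rho_i$, and with gradient $O(1/\eta_i)$. Put
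\[
\Phi_i(x,w)=\bigl(x,(1-(1-s)\chi_i)w\bigr).
\]
This is a diffeomorphism which moves points by $O(\eta_i)$. Its derivative is bounded independently of $s$ and $\eta_i$. Within $\eta_i$ of $\rho_i$ it is $(x,sw)$, so there it multiplies $k$-dimensional area by $O(s)$.

Choose $\eta\gg\eta_1\gg\dots\gg\eta_l$ and put $\Phi=\Phi_1\circ\dots\circ\Phi_l$. For every $s$, a point within $\eta_i/2$ of $\rho_i$ is still within $\eta_i$ of $\rho_i$ when $\Phi_i$ is applied. Let $W$ be the union of these neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Part (1) follows from Lemma \ref{pseudo}, applied in a Nash triangulation, and from Theorem \ref{main}. Indeed, a small homeomorphism is homotopic to the identity.

For (2) we use the polyhedral approximation theorem in the form given in \cite[Section 4]{ABCD}: under our hypotheses, $T$ is a flat limit of homologous integral simplicial cycles of smooth triangulations of $M$, with masses tending to that of $T$. By Lemma \ref{pseudo} we may assume $T=[X]$, where $X$ is an oriented pseudomanifold and a subcomplex of a smooth triangulation. The change in Lemma \ref{jiggle} is $C^1$-small. So, choosing $\xi$ as in the proof of Theorem \ref{main}, we may further assume that $X$ is in the situation of Proposition \ref{flip}, with small simplices.

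Let $E$ be the $(k-1)$-skeleton of $X$, and take $L$ from Lemma \ref{squeeze}. Fix $\eta>0$ and the corresponding $W$. Perform the third and fourth steps of the proof of Theorem \ref{main} with this $W$. By Proposition \ref{flip}(3), the set $Z$ lies in $W$, so the fourth step can be supported in $W$. We obtain a tangentially $C^p$ pseudomanifold $X''$ which coincides outside $W$ with the union of the discs $e_\sigma(D_\sigma)$. Its area is finite, since it is compact and semialgebraic. If the $e_\sigma$ are close enough to the inclusions, then
\[
\Hk\bigl(\Phi(X'')\cap N_\eta\bigr)\le Ls\,\Hk(X'')+2L\,\Hk(X\cap N_{2\eta}).
\]
We choose $s$ last, so that the first term is less than $\eta$. The right side then tends to $0$ with $\eta$.

Outside $N_\eta$, the set $\Phi(X'')$ still coincides with the union of the $e_\sigma(D_\sigma)$. Let $\eta\to0$, taking the $e_\sigma$ closer and closer to the inclusions. Then $[\Phi(X'')]\to[X]$ weakly and the areas converge. For integral cycles of bounded mass in $M$, weak convergence implies flat convergence \cite{FF}. Finally, $\Phi(X'')$ is semialgebraic, tangentially $C^p$ and homologous to $X$.
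\end{proof}

\begin{prop}\label{optimal}
Let $X\subset M$ be a tangentially $C^1$ oriented pseudomanifold, and let $X_{\rm Sing}$ be the set of points where it is not a $C^1$ manifold. Then $\dim X_{\rm Sing}\le k-2$. If $\dim X_{\rm Sing}\le k-3$, the class of $X$ is the image of the fundamental class of a closed oriented manifold.
\end{prop}

\begin{proof}
Let $x\in X$ and consider the projection $\pi_x$ onto $\tg_xX$. Near $x$, make it simplicial as in the proof of Lemma \ref{open}. Every $(k-1)$-simplex has two pages, and by openness they lie on different sides. So outside the $(k-2)$-skeleton $X$ is locally a graph, and this graph is $C^1$ by \cite[Lemma 3.2]{KLN}.

Suppose $\dim X_{\rm Sing}\le k-3$. Since $x$ is isolated in its fiber, $\pi_x$ maps some neighborhood $V$ of $x$ properly onto an open ball $\Omega$. The set $\Sigma=\pi_x(V\cap X_{\rm Sing})$ is closed in $\Omega$, of codimension at least three. So $\Omega\setminus\Sigma$ is simply connected, and over it $V$ is a disjoint union of finitely many $C^1$ graphs. Each of them extends continuously over $\Omega$, because the fibers are finite and $\Sigma$ does not locally separate $\Omega$. Its derivative also extends, because $\tg X$ is continuous. Hence the extension is $C^1$.

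These graphs cover $V$. Their germs are the closures of the local connected components of $X\setminus X_{\rm Sing}$, so they do not depend on any choice. They form a closed $C^1$ manifold which maps onto $X$, bijectively over $X\setminus X_{\rm Sing}$. The orientation extends to it across a set of codimension three.
\end{proof}

Thom gave a class of dimension $7$, in a closed manifold of dimension $14$, which is not the image of the fundamental class of any manifold \cite[Chapitre III]{Th}. By Theorem \ref{cycles} and Proposition \ref{optimal}, this class is carried by tangentially $C^p$ pseudomanifolds for every $p$, and the singular set of each of them has codimension exactly two.

\end{document}
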